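\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ASHG}{\textsc{Ashg-Popularity-Existence}}
\newcommand{\FHG}{\textsc{Fhg-Popularity-Existence}}
\newcommand{\GAP}{\textsc{Gap-Quantified-Sat}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\unp}{unpop}
\DeclareMathOperator{\al}{alone}
\DeclareMathOperator{\op}{open}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\newcommand{\problem}[1]{\begin{center}\fbox{\parbox{.92\textwidth}{#1}}\end{center}}

\title{A Complexity Dichotomy for Popularity in Symmetric\\
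Additively Separable and Fractional Hedonic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a hedonic game, agents are divided into coalitions, and a partition is popular if no other partition defeats it in a majority vote.
Bullinger and Gilboa proved that the existence of popular partitions is $\Sigma_2^p$-complete in additively separable and fractional hedonic games, using asymmetric valuations that depend on the size of the instance.
We determine the complexity for every fixed finite set of valuations: either a popular partition always exists, for a trivial reason, or the problem is $\Sigma_2^p$-complete already for symmetric games.
In particular, it is $\Sigma_2^p$-complete for fractional hedonic games on unweighted undirected graphs.
Hardness holds on graphs of bounded degree, and even under the promise that either a popular partition exists or every partition is defeated by a margin linear in the number of agents.
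We obtain the same hardness for games in which only coalitions of size at most three are acceptable.
\end{abstract}

\section{Introduction}

Dividing people into working groups, or the nodes of a network into communities, are tasks of \emph{coalition formation}.
If every agent cares only about who is in her own coalition, one speaks of a hedonic game.
A natural requirement for the outcome is that it survives a vote: whichever alternative is proposed, the agents who would gain should not outnumber those who would lose.
Partitions with this property are called \emph{popular}, a notion that goes back to \citet{Gar75}.

Two standard ways to describe preferences start from the values that agents assign to one another.
In an additively separable hedonic game (ASHG), an agent adds up her values for the members of her coalition \citep{BJ02}.
In a fractional hedonic game (FHG), she divides this sum by the size of the coalition \citep{ABB19}.
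Popular partitions can fail to exist in both classes, which leads to the following problem.

\problem{\ASHG{} (\FHG)\\
\textbf{Input:} An ASHG (an FHG), given by its rational valuations.\\
\textbf{Question:} Is some partition of the agents popular?}

\citet{BG25} proved that both problems are $\Sigma_2^p$-complete, the second even for nonnegative valuations.
Their reductions use asymmetric valuations, some of which depend on the size of the instance.
Moreover, the decisive challenger forms one coalition that spans the entire formula, and it wins by a single vote.
This leaves room for the problems to be easier on ordinary networks, where relations are mutual, unweighted, and sparse, or when a nearly popular partition is good enough.
We show that they are not.
Our first two theorems classify all finite sets of valuations; see Table~\ref{tab}.

\begin{theorem}\label{thm:ashg}
Fix a finite nonempty set $A\subseteq\mathbb Q$.
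If $\min A<0<\max A$, then \ASHG{} is $\Sigma_2^p$-complete for symmetric games with valuations in $A$.
Otherwise, every ASHG with valuations in $A$ has a popular partition.
\end{theorem}

\begin{theorem}\label{thm:fhg}
Fix a finite nonempty set $A\subseteq\mathbb Q$.
If $|A|\ge2$ and $\max A>0$, then \FHG{} is $\Sigma_2^p$-complete for symmetric games with valuations in $A$.
Otherwise, every FHG with valuations in $A$ has a popular partition.
\end{theorem}

\begin{table}[t]
\centering
\caption{Existence of popular partitions for a fixed finite set $A$ of at least two valuations. The entries are the same with and without symmetry.}
\label{tab}
\medskip
\begin{tabular}{llcc}
\hline
Valuations & Example & ASHGs & FHGs\\
\hline
nonpositive & $\{-1,0\}$ & always exist & always exist\\
nonnegative & $\{0,1\}$ & always exist & $\Sigma_2^p$-complete\\
both signs & $\{-1,1\}$ & $\Sigma_2^p$-complete & $\Sigma_2^p$-complete\\
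\hline
\end{tabular}
\end{table}

Both hardness statements follow from a stronger one.
Call a class of games \emph{hard with a linear gap} if, for some constant $\varepsilon>0$, it is $\Sigma_2^p$-hard to distinguish its games with a popular partition from its games in which every partition loses some vote by a margin of at least $\varepsilon n$, where $n$ is the number of agents.
The \emph{$(\alpha,\beta)$-valuations} of an undirected graph assign $\alpha$ to adjacent pairs and $\beta$ to all other pairs.

\begin{theorem}\label{thm:gap}
Fix rationals $\alpha>\beta$ with $\alpha>0$.
There is a constant $\Delta$ such that each of the following classes is hard with a linear gap:
\begin{enumerate}
\item FHGs with the $(\alpha,\beta)$-valuations of a graph of maximum degree at most $\Delta$;
\item ASHGs with the $(\alpha,\beta)$-valuations of such a graph, provided that $\beta<0$;
\item symmetric ASHGs with valuations in $\{-1,0,1\}$ and at most $\Delta$ nonzero valuations per agent.
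\end{enumerate}
\end{theorem}

As no margin exceeds $n$, the gap is optimal up to the value of $\varepsilon$.
Unless $\Sigma_2^p=\mathsf{P}^{\mathsf{NP}}$, it rules out a polynomial-time algorithm, even with an $\mathsf{NP}$ oracle, that finds a partition whose worst defeat is smaller than $\varepsilon n$ whenever a popular partition exists: one more oracle call would check the output and thus solve the gap problem.

The proof passes through \emph{ranked games}, in which the acceptable coalitions are listed explicitly, have at most three members, and are ranked in the same way by all agents, with ties allowed.

\begin{theorem}\label{thm:ranked}
Ranked games are hard with a linear gap.
In particular, the existence of popular partitions is $\Sigma_2^p$-complete when all acceptable coalitions are listed and have size at most three.
\end{theorem}

For coalitions of size at most two the problem lies in $\mathsf{NP}$ \citep{BIM10,BB22}, so the step to the second level of the polynomial hierarchy happens at size three.

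\section{Related Work}

Hedonic games originate with \citet{DG80}; see \citet{AS16} for a survey.
The second level of the polynomial hierarchy is familiar from the study of their core.
Nonemptiness of the core is $\Sigma_2^p$-complete for ASHGs \citep{Woe13}, even for symmetric and sparse ones \citep{Pet17}, and for FHGs on unweighted undirected graphs \citep{ABB19}.
Our results give the counterparts of these restricted statements for popularity.

Popularity is best understood for matchings.
Its existence problem is $\mathsf{NP}$-complete in the presence of ties \citep{BIM10} and in the roommates setting \citep{FKPZ19,GMSZ21}.
\citet{McC08} introduced the unpopularity margin, the measure behind our gap, and showed that minimizing it is $\mathsf{NP}$-hard for matchings with one-sided preferences.

For larger coalitions, \citet{BB22} proved $\mathsf{NP}$-hardness and $\mathsf{coNP}$-hardness of the existence problem in symmetric ASHGs and FHGs.
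They, as well as \citet{CP22}, also obtained hardness at the first level of the hierarchy for coalitions of size three.
The closest work is that of \citet{BG25}, whose two main theorems are strengthened by Theorems~\ref{thm:ashg} to~\ref{thm:gap}.
More recently, \citet{Gil26} showed that \emph{strong} popularity, where every vote has to be won strictly, is complete for the subclass $\mathsf{PCW}$ of $\Sigma_2^p$ in ASHGs and FHGs.
We are not aware of an earlier $\Sigma_2^p$-hardness result for popularity with symmetric valuations, two values, bounded degree, or a linear gap.

Several of our ingredients are borrowed.
The idea of storing a truth value by giving one of two literal agents the better partner is due to \citet{BG25}, and our variable gadget is a variant of the five-agent example of \citet{ABS13} on which they build.
Our source problem is due to \citet{HRT07}.
They use superconcentrators to bound the occurrences of variables, whereas we use them to balance gains against losses in a vote.
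Replacing a variable by a cycle of implications is a standard device \citep{Tov84}.
Finally, cliques of auxiliary agents appear in the reduction of \citet{ABB19}, and proving hardness for many classes at once from conditions on preferences follows the approach of \citet{PE15} to stability.

\section{Preliminaries}

This section introduces the games, the solution concept, and the two published results on which our reductions rely.

\subsection{Succinct Classes of Hedonic Games}

A \emph{hedonic game} consists of a finite set $N$ of agents and, for each $p\in N$, a complete and transitive relation $\succsim_p$ on the \emph{coalitions} (subsets of $N$) containing $p$.
We write $\succ_p$ for its strict part.
For a partition $\pi$ of $N$, let $\pi(p)$ be the coalition of $p$.
Agents compare partitions by comparing their own coalitions.

Given \emph{valuations} $v_p(p')\in\mathbb Q$ for all distinct $p,p'\in N$, agent $p$ ranks coalitions by the utility
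\[
u_p(S)=\sum_{p'\in S\setminus\{p\}}v_p(p')\quad\text{in an ASHG,}\qquad
u_p(S)=\frac1{|S|}\sum_{p'\in S\setminus\{p\}}v_p(p')\quad\text{in an FHG.}
\]
The game is \emph{symmetric} if $v_p(p')=v_{p'}(p)$ for all distinct $p,p'$.

A \emph{ranked game} $\Gamma=(V,\TT,\rho)$ has an agent set $V$, a family $\TT$ of coalitions called \emph{teams}, and ranks $\rho\colon\TT\to\{1,2,3\}$.
We require that all singletons are teams, that every team has at most three members, and that every agent lies in at most five teams.
All other coalitions have rank $0$.
Agents prefer higher ranks and are indifferent between equal ranks, so these games have the common ranking property of \citet{FS88}.
A \emph{team partition} is a partition of $V$ into teams.

\subsection{Popular Partitions}

For partitions $\pi$ and $\pi'$, let $\phi_p(\pi,\pi')$ be $1$ if $\pi(p)\succ_p\pi'(p)$, be $-1$ if $\pi'(p)\succ_p\pi(p)$, and be $0$ otherwise.
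The \emph{popularity margin} on a set $S$ of agents is $\phi_S=\sum_{p\in S}\phi_p$, and we omit the subscript if $S$ consists of all agents.
Note that $\phi(\pi,\pi')=-\phi(\pi',\pi)$.
The \emph{unpopularity margin} of $\pi$ is
\[
\unp(\pi)=\max_{\pi'}\phi(\pi',\pi)\ge0,
\]
and $\pi$ is \emph{popular} if $\unp(\pi)=0$.
For a game $H$, let $\unp(H)$ be the least unpopularity margin of its partitions.

\begin{proposition}\label{prop:teams}
In a ranked game $\Gamma$, the maximum defining $\unp(\pi)$ and the minimum defining $\unp(\Gamma)$ are attained by team partitions.
\end{proposition}
\begin{proof}
Splitting all coalitions of rank $0$ into singletons makes nobody worse off.
Hence, it does not decrease the margin of a partition against any fixed opponent.
\end{proof}

\subsection{Complexity Theory}

The class $\Sigma_2^p$ consists of the problems expressible as $\exists y\,\forall z\,P(x,y,z)$, where $P$ is decidable in polynomial time and $y,z$ have length polynomial in the input $x$.
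Since margins can be computed in polynomial time, all our existence problems belong to $\Sigma_2^p$, and only hardness needs a proof.
We reduce from the following promise problem with parameters $B\ge1$ and $0<\delta<1$.

\problem{\GAP\\
\textbf{Input:} A conjunction of $m\ge1$ clauses, each a disjunction of at most three literals, over disjoint sets of variables $\XX$ and $\YY$. Every variable occurs at most $B$ times.\\
\textbf{Yes:} There is an assignment to $\XX$ under which every assignment to $\YY$ violates at least $\delta m$ clauses.\\
\textbf{No:} Every assignment to $\XX$ extends to an assignment satisfying all clauses.}

\begin{theorem}[\citealp{HRT07}]\label{thm:hrt}
There are constants $B$ and $\delta$ for which \GAP{} is $\Sigma_2^p$-hard.
\end{theorem}

The original statement exchanges Yes and No and asserts $\Pi_2^p$-hardness.
We fix such $B$ and $\delta$ throughout.

An \emph{$M$-superconcentrator} is a directed acyclic graph with $M$ inputs of in-degree $0$ and $M$ further nodes, the outputs, of out-degree $0$, such that for every $k\le M$, any $k$ inputs can be joined to any $k$ outputs, in some order, by $k$ node-disjoint paths.

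\begin{theorem}[\citealp{GG81}]\label{thm:gg}
An $M$-superconcentrator with $O(M)$ arcs can be constructed in time polynomial in $M$.
\end{theorem}

\section{Popularity in Ranked Games}\label{sec:ranked}

This section describes the reduction behind Theorem~\ref{thm:ranked} and outlines its two directions.
The full proof is in Appendix~\ref{app:ranked}.

\subsection{Setup of the Reduction}\label{sec:ranked:setup}

We need a normal form for the formula and a sparse network whose sinks will be the clauses.

\begin{lemma}\label{lem:normal}
An instance of \GAP{} can be turned in polynomial time into a set $\CC$ of $M$ clauses over enlarged variable sets $\XX,\YY$ and an integer $q\ge1$ with the following properties.
\begin{enumerate}
\item[(N1)] Each clause has at most three literals, on distinct variables. Each literal over $\XX$ occurs exactly once, and each literal over $\YY$ occurs once or twice.
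\item[(N2)] We have $3q\le|\XX|\le M=O(q)$.
\item[(N3)] There are pairwise disjoint sets $\CC_x\subseteq\CC$, for $x\in\XX$, such that $x$ is the only variable of $\XX$ occurring in $\CC_x$, and no assignment to $\YY$ makes a literal over $\YY$ true in every clause of $\CC_x$.
\item[(N4)] For a Yes-instance, there is an assignment to $\XX$ under which every assignment to $\YY$ violates at least $q$ clauses. For a No-instance, every assignment to $\XX$ extends to one satisfying $\CC$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:network}
For $1\le q\le M$, one can construct in time polynomial in $M$ a directed graph $D$ with $O(M)$ nodes, no isolated nodes, in- and out-degrees at most two, and exactly $q$ sources and $M$ sinks, such that any $k\le q$ sinks are the endpoints of $k$ node-disjoint paths starting at sources.
\end{lemma}

Take $\CC$, $q$, and $D$ from these lemmas, and identify the sinks of $D$ with the clauses.
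The ranked game $\Gamma$ has the following agents.
\begin{itemize}
\item Every node and every arc of $D$ is an agent. In particular, every clause is an agent.
\item For every $x\in\XX$, there is a \emph{variable gadget} $V_x=\{a_x,a_{\neg x},h_x,s_x,r_x\}$.
\item For every $y\in\YY$ and every pair of an occurrence of $y$ and an occurrence of $\neg y$, there is a \emph{conflict agent}, which belongs to these two occurrences.
\end{itemize}
The teams of rank $3$ are $\{h_x,a_x\}$ and $\{h_x,a_{\neg x}\}$ for $x\in\XX$.
The teams of rank $2$ are the following.
\begin{itemize}
\item For every node $z$ that is not a source, the team $\In(z)$ consisting of $z$ and its incoming arcs.
\item For every node $z$ that is not a sink, the team $\Out(z)$ consisting of $z$ and its outgoing arcs.
\item For every clause $c$ and literal $\ell$ of $c$, a \emph{witness team} $W(c,\ell)$.
If $\ell\in\{x,\neg x\}$ with $x\in\XX$, then $W(c,\ell)=\{c,s_x,a_\ell\}$.
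Otherwise, it consists of $c$ and the conflict agents of this occurrence of $\ell$.
\item The pair $\{s_x,r_x\}$ for every $x\in\XX$, and the singleton of every conflict agent.
\end{itemize}
All remaining singletons have rank $1$.
By (N1) and the degree bound, teams have at most three members.
A clause lies in at most five teams, and every other agent in at most four.
By (N2), there are $O(q)$ agents.

A team partition $\mu$ \emph{uses} the literal $\ell$ if it contains some team $W(c,\ell)$.
A clause is \emph{open} if its coalition is not a witness team.
Let $\op(\mu)$ be the number of open clauses, and let $\al(\mu)$ be the number of nodes of $D$ that form singletons.

For an assignment $\tau$ to $\XX$, the team partition $\mu_\tau$ consists of all teams $\In(z)$, all teams $\{s_x,r_x\}$, the teams $\{h_x,a_\ell\}$ for the literals $\ell$ that are \emph{false} under $\tau$, and singletons for everybody else.
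The nodes that are alone in $\mu_\tau$ are exactly the $q$ sources.

\subsection{Yes-Instance Implies Popular Partition}

A challenger of $\mu_\tau$ can win at most $q$ votes in the network, by finding teams for the sources.
However, a node that takes its outgoing arcs breaks up the teams of its successors, which must then do the same or be left alone.
This effect travels to the clauses.
By the disjoint paths of $D$, every open clause leaves one more node alone, until the $q$ votes are used up.
The variable gadgets never yield a net gain, and the challenger loses a vote there for every false literal that it uses.
If $\tau$ forces $q$ violated clauses, these two kinds of losses add up to at least $q$, and $\mu_\tau$ is popular.

\subsection{No-Instance Implies Large Unpopularity}

For a No-instance, we distinguish two kinds of team partitions.
One that uses at least $2q$ literals over $\XX$ loses by at least $q$ to the partition $\mu_\tau$ for an assignment that makes these literals false.
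One that uses fewer has many open clauses by (N3), and so it leaves at least $q$ nodes alone.
We then read off an assignment from its variable gadgets and extend it to a satisfying one.
This gives a challenger that leaves no node alone and suffers no net loss elsewhere.

\section{Popularity in Symmetric ASHGs and FHGs}\label{sec:graph}

We now simulate an arbitrary ranked game on an unweighted graph.
One construction serves all classes in Theorem~\ref{thm:gap}.
The full proof is in Appendix~\ref{app:graph}.

\subsection{Setup of the Reduction}\label{sec:graph:setup}

We isolate the two properties of preferences that we need: larger cliques are better, and every additional neighbor compensates for only a bounded number of nearby non-neighbors.
For a graph $G$ on the agents and $p\in S$, let $f_p(S)$ be the number of neighbors of $p$ in $S$, and let $d_p(S)$ be the number of members of $S$ whose distance from $p$ in $G$ is exactly two.

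\begin{definition}\label{def:tolerant}
Let $t\ge1$ be an integer.
A hedonic game on the vertices of $G$ is \emph{$t$-tolerant on $G$} if the following hold for every agent $p$.
\begin{enumerate}
\item[(T1)] For cliques $Q,Q'$ containing $p$, we have $Q\succsim_pQ'$ if and only if $|Q|\ge|Q'|$.
\item[(T2)] If $Q\ni p$ is a clique with $|Q|\ge t$ and $S\succsim_pQ$, then
$d_p(S)\le t\,(f_p(S)+1-|Q|)$.
The inequality is strict if $S\succ_pQ$.
\end{enumerate}
\end{definition}

All games in Theorem~\ref{thm:gap} that we construct are $t$-tolerant for a constant $t$ (Lemma~\ref{lem:tolerant}).
It therefore suffices to prove the following statement.

\begin{theorem}\label{thm:sim}
Fix $t\ge1$ and let $K=16(t+4)$.
Given a ranked game $\Gamma=(V,\TT,\rho)$, one can construct in polynomial time a graph $G$ with at most $96K^2|V|$ vertices and maximum degree at most $15K$ such that every game $H$ that is $t$-tolerant on $G$ satisfies
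\[
\tfrac1{13}\unp(\Gamma)\le\unp(H)\le6K\unp(\Gamma).
\]
\end{theorem}

Let $L=6K$.
For a team $T$, let $k_T=\rho(T)K$, which divides $L$.
The agents of $G$ are arranged in \emph{layers} indexed by $\ZZ_L$, the integers modulo $L$.
Layer $i$ contains
\begin{itemize}
\item a \emph{core agent} $(w,i)$ for every $w\in V$, and
\item a \emph{filler} $(T,i,j)$ for every $T\in\TT$ and $1\le j\le k_T-|T|$.
\end{itemize}
We define two kinds of sets, which we jointly call \emph{clubs}.
\begin{itemize}
\item For $T\in\TT$ and $i\in\ZZ_L$, the \emph{row} $R(T,i)$ consists of the core agents $(w,i)$ with $w\in T$ and all fillers $(T,i,j)$.
\item For $T\in\TT$, $1\le j\le k_T-|T|$, and $i\in\ZZ_L$ with $i\equiv j\pmod{k_T}$, there is a \emph{column}
\[
\{(T,i,j),(T,i+1,j),\dots,(T,i+k_T-1,j)\}.
\]
\end{itemize}
Two agents are adjacent in $G$ if and only if they share a club.

All rows and columns of $T$ have size $k_T$.
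Every filler lies in exactly one row and one column, and by (T1) she is indifferent between them.
Every core agent lies in at most five clubs, and every club has at most three core agents.
Thus, the maximum degree is at most $15K$.
Since $|\TT|\le5|V|$, there are at most $L(|V|+15K|V|)\le96K^2|V|$ agents.

A team partition $\mu$ has a \emph{lift} $\widehat\mu$, which consists of all rows of the teams in $\mu$ and all columns of the other teams.
This is a partition of the agents of $G$.
It puts each filler of $T$ into a clique of size $k_T$ and each core agent $(w,i)$ into a clique of size $\rho(\mu(w))K$.

Conversely, let $\pi$ be any partition of the agents of $G$.
Its \emph{pieces} are the vertex sets of the connected components of the induced graphs $G[S]$ for $S\in\pi$.
An agent is \emph{settled} if her piece is a club, and $U(\pi)$ denotes the number of unsettled fillers.
The \emph{projection} $\pi_i$ consists of the teams $T$ for which $R(T,i)$ is a piece, together with singletons for the remaining agents of $V$.
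As pieces are disjoint, $\pi_i$ is a team partition.

\subsection{Popularity Lifts to the Graph}

The main step is the inequality
\begin{equation}\label{eq:key}
\phi(\widehat\mu,\pi)\ \ge\ \sum_{i\in\ZZ_L}\phi(\mu,\pi_i)+\frac{U(\pi)}2
\end{equation}
for all team partitions $\mu$ and all partitions $\pi$.
It says that a vote against a lift is at best a sum of votes in $\Gamma$, and that coalitions other than clubs incur a penalty.
The reason is that an outsider is adjacent to at most one filler of a club.
Hence, admitting outsiders pleases only a bounded number of its fillers, and these are outvoted by the rest.
In particular, the lift of a popular partition is popular.

\subsection{Popularity Projects to the Ranked Game}

Given $\pi$, we let it compete against the lifts of its own $L$ projections.
When we add up the resulting instances of \eqref{eq:key}, the votes in $\Gamma$ cancel and only the penalty remains.
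So a nearly popular partition has few unsettled fillers.
The columns are staggered, and this forces all layers to agree on every team whose fillers are settled.
Consequently, the projections nearly coincide, and by \eqref{eq:key} they are nearly popular in $\Gamma$.

\section{Conclusion}

For every fixed finite set of valuations, the existence of popular partitions in ASHGs and FHGs is either trivial or $\Sigma_2^p$-complete.
Symmetry, bounded degree, and a linear gap do not lower the complexity, even in combination.
Since Theorem~\ref{thm:sim} needs only (T1) and (T2), it applies to further classes.
An example is symmetric aversion-to-enemies games \citep{DBHS06}, that is, ASHGs with valuations $1$ and $-n$, which are $1$-tolerant by Lemma~\ref{lem:tolerant}.

Some questions remain.
We have not optimized the degree bound, and the smallest degree at which $\Sigma_2^p$-hardness appears is unknown to us.
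Theorem~\ref{thm:ranked} relies on ties, so it does not cover strict preferences over coalitions of size three.
Finally, our simulation does not apply to modified fractional hedonic games \citep{Ols12}, where all unweighted cliques with at least two members are equally good and (T1) fails.

\appendix
\section*{Appendix}

The appendix contains the complete proofs for Sections~\ref{sec:ranked} and~\ref{sec:graph}.

\section{Detailed Proof of Theorem~\ref{thm:ranked}}\label{app:ranked}

We begin with the two lemmas on which the construction rests.

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Discard the variables that do not occur, so that at most $3m$ remain.
Then add $3m$ new variables to $\XX$.
For each variable $\xi$ now present, put $\xi_0=\xi$, add copies $\xi_1,\dots,\xi_B$ to $\YY$, and add the \emph{cycle}
\[
\CC_\xi=\{\neg\xi_0\vee\xi_1,\ \neg\xi_1\vee\xi_2,\ \dots,\ \neg\xi_B\vee\xi_0\}.
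\]
In the original clauses, replace the $j$th occurrence of $\xi$ by $\xi_j$, keeping its sign.
Let $\CC$ consist of the rewritten clauses and the cycles, and let $q=\lceil\delta m/B\rceil\le m$.

Every literal occurs exactly once in the cycles.
Only the copies occur elsewhere, each at most once.
This gives (N1).
Property (N2) follows from $3m\le|\XX|\le M\le m+6m(B+1)$.
For (N3), deleting the literals $x$ and $\neg x$ from $\CC_x$ leaves $x_1$, $\neg x_1\vee x_2$, \dots, $\neg x_B$, which cannot all be satisfied.

For a No-instance, we satisfy $\CC$ by extending the given assignment to one satisfying the original formula and giving each copy the value of its variable.
For a Yes-instance, take the promised assignment and set the added variables of $\XX$ arbitrarily.
Suppose that an extension violates $k$ clauses of $\CC$, and consider its restriction to the original variables.
If the restriction violates an original clause, then the rewritten clause is violated, or one of its variables differs from a copy and thus has a violated clause in its cycle.
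Each violated clause of $\CC$ accounts for at most $B$ original clauses in this way.
Hence $Bk\ge\delta m$, and so $k\ge q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:network}]
Take the graph of Theorem~\ref{thm:gg}, select $q$ inputs, and delete all nodes that lie on no path from a selected input to an output.
Every input reaches every output.
Hence, the sources of the remaining graph are the selected inputs, its sinks are the $M$ outputs, and it has the required paths.

Now replace each node with $d$ incident arcs by a directed path on $d$ nodes.
Attach one of these arcs to each new node, with all incoming arcs before all outgoing arcs.
The result has $O(M)$ nodes, none of them isolated, and in- and out-degrees at most two.
Its sources are the first nodes of the old sources, and its sinks are the last nodes of the old sinks.
A path from a source to a sink in the old graph yields one in the new graph that visits only the replacements of its own nodes, so disjointness is preserved.
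\end{proof}

From now on, $\Gamma$ is the game of Section~\ref{sec:ranked:setup}.
The next three lemmas hold for both kinds of instances.

\begin{lemma}\label{lem:consistent}
No team partition uses both a literal and its negation.
\end{lemma}
\begin{proof}
Witness teams for complementary literals are distinct, because they belong to different clauses by (N1).
They intersect in $s_x$ or in a conflict agent.
\end{proof}

\begin{lemma}\label{lem:alone}
Every team partition $\mu$ satisfies $\al(\mu)\ge\min\{q,\op(\mu)\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:network}, there are $\min\{q,\op(\mu)\}$ node-disjoint paths from sources to open clauses.
We show that each such path $z_0,\dots,z_k$ contains a node that is alone.
Suppose not.
Then the source $z_0$ is in $\Out(z_0)$.
Whenever $\Out(z_{j-1})\in\mu$, the arc from $z_{j-1}$ to $z_j$ is taken, and so $\In(z_j)\notin\mu$.
For $j<k$, the only remaining possibility is $\Out(z_j)\in\mu$.
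By induction, $\In(z_k)\notin\mu$.
Since $z_k$ is an open clause, it is alone, a contradiction.
\end{proof}

\begin{lemma}\label{lem:canonical}
Let $\tau$ be an assignment to $\XX$, and let $\mu$ be a team partition that uses exactly $F$ literals over $\XX$ that are false under $\tau$.
Then $\phi(\mu_\tau,\mu)\ge\al(\mu)+F-q$.
\end{lemma}
\begin{proof}
Arcs and conflict agents have their highest possible rank in $\mu_\tau$, so their contribution is nonnegative.
A node has rank $1$ if it is alone and rank $2$ otherwise.
Thus, the nodes contribute exactly $\al(\mu)-q$.

Consider $V_x$, and let $\ell$ be the true and $\bar\ell$ the false literal of $x$.
The agents $h_x$, $a_{\bar\ell}$, $s_x$, and $r_x$ have their highest possible rank in $\mu_\tau$, so only $a_\ell$ can prefer $\mu$.
If she does, then she is with $h_x$ and $a_{\bar\ell}$ prefers $\mu_\tau$, or she is with $s_x$ and $r_x$ prefers $\mu_\tau$.
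Hence $\phi_{V_x}(\mu_\tau,\mu)\ge0$.
If $\mu$ uses $\bar\ell$, then both $a_{\bar\ell}$ and $r_x$ prefer $\mu_\tau$, and $\phi_{V_x}(\mu_\tau,\mu)\ge1$.
Together, the gadgets contribute at least $F$.
\end{proof}

\subsection{Yes-Instance Implies Popular Partition}

\begin{lemma}\label{lem:yes}
For a Yes-instance, $\unp(\Gamma)=0$.
\end{lemma}
\begin{proof}
Let $\tau$ be the assignment from (N4), let $\mu$ be a team partition, and define $F$ as in Lemma~\ref{lem:canonical}.
By Lemma~\ref{lem:consistent}, some assignment to $\YY$ makes all literals over $\YY$ that $\mu$ uses true.
Together with $\tau$, it violates at least $q$ clauses.
Each of them is open or lies in the witness team of a false literal over $\XX$.
As such literals occur only once, $\op(\mu)+F\ge q$.
Lemmas~\ref{lem:alone} and~\ref{lem:canonical} give
\[
\phi(\mu_\tau,\mu)\ge\min\{q,\op(\mu)\}+F-q\ge0.
\]
By Proposition~\ref{prop:teams}, $\mu_\tau$ is popular.
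\end{proof}

\subsection{No-Instance Implies Large Unpopularity}

\begin{lemma}\label{lem:challenger}
For a No-instance, every team partition $\mu$ satisfies $\unp(\mu)\ge\al(\mu)$.
\end{lemma}
\begin{proof}
For each $x\in\XX$, choose $\ell_x\in\{x,\neg x\}$ with $\{h_x,a_{\ell_x}\}\notin\mu$, and let $\bar\ell_x$ be its negation.
By (N4), some assignment satisfies $\CC$ and makes all $\ell_x$ true.
Form a partition $\nu$ from
\begin{itemize}
\item all teams $\Out(z)$ and all teams $\{h_x,a_{\bar\ell_x}\}$,
\item one team $W(c,\ell)$ for every clause $c$, where $\ell$ is a true literal of $c$,
\item the team $\{s_x,r_x\}$ whenever $s_x$ has not yet been placed, and singletons for everybody else.
\end{itemize}
These teams are disjoint: every arc has one tail, a conflict agent belongs to only one true literal, and $\ell_x$ occurs only once.

No node is alone in $\nu$, so the nodes contribute $\al(\mu)$ to $\phi(\nu,\mu)$.
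Arcs, conflict agents, and the agents $h_x$, $a_{\bar\ell_x}$, and $s_x$ have their highest possible rank in $\nu$.
It remains to consider $a_{\ell_x}$ and $r_x$.
By the choice of $\ell_x$, in both partitions each of them has rank $2$ if she is with $s_x$ and rank $1$ otherwise.
Exactly one of them is with $s_x$ in $\nu$, and at most one is in $\mu$.
So their joint contribution is nonnegative, and $\phi(\nu,\mu)\ge\al(\mu)$.
\end{proof}

\begin{lemma}\label{lem:no}
For a No-instance, $\unp(\Gamma)\ge q$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:teams}, it suffices to consider a team partition $\mu$.

\emph{Case 1:} $\mu$ uses at least $2q$ literals over $\XX$.
By Lemma~\ref{lem:consistent}, some assignment $\tau$ makes all of them false.
Lemma~\ref{lem:canonical} yields $\phi(\mu_\tau,\mu)\ge2q-q=q$.

\emph{Case 2:} $\mu$ uses fewer than $2q$ literals over $\XX$.
By (N2), there are at least $q$ variables $x\in\XX$ for which it uses neither $x$ nor $\neg x$.
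For each of them, $\CC_x$ contains an open clause.
Otherwise, every clause of $\CC_x$ would contain a used literal over $\YY$, and by Lemma~\ref{lem:consistent} these could be made true simultaneously, contradicting (N3).
As the sets $\CC_x$ are disjoint, $\op(\mu)\ge q$.
Lemmas~\ref{lem:alone} and~\ref{lem:challenger} now give $\unp(\mu)\ge q$.
\end{proof}

The game $\Gamma$ has $O(q)$ agents and is constructed in polynomial time.
Hence, Theorem~\ref{thm:hrt} and Lemmas~\ref{lem:yes} and~\ref{lem:no} prove Theorem~\ref{thm:ranked}.\qed

\section{Detailed Proof of Theorems~\ref{thm:ashg} to~\ref{thm:gap}}\label{app:graph}

We first prove Theorem~\ref{thm:sim}.
Let $\Gamma$ be any ranked game, let $G$ be the graph of Section~\ref{sec:graph:setup}, and let $H$ be $t$-tolerant on $G$.
The bounds on the size and the degree of $G$ have already been checked.

\begin{lemma}\label{lem:outsider}
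An agent outside a club $Q$ is adjacent to at most one filler of $Q$.
\end{lemma}
\begin{proof}
A filler of $Q$ lies in exactly one other club, which contains all of her neighbors outside $Q$.
These other clubs are pairwise disjoint.
Indeed, if $Q$ is a row, they are columns with different indices $j$, and if $Q$ is a column, they are rows in different layers.
\end{proof}

\subsection{Popularity Lifts to the Graph}

Fix a partition $\pi$ of the agents of $G$.
The \emph{benchmark} of an agent is $k_T$ if she is a filler of $T$, and $K$ if she is a core agent.
An unsettled agent $p$ is \emph{content} if she weakly prefers $\pi(p)$ to a clique of her benchmark size that contains her, and \emph{discontent} otherwise.
Such a clique exists inside each of her clubs, and by (T1) its choice does not matter.
As $K\ge t$, condition (T2) applies to it.
Note also that all neighbors of $p$ in $\pi(p)$ belong to her piece.

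\begin{lemma}\label{lem:few}
Let $P$ be a piece that is not a club.
Every club $Q$ contains at most $t+1$ content fillers of $P$.
\end{lemma}
\begin{proof}
We may assume that $P\cap Q$ contains a content filler.
Every such filler $p$ has benchmark $|Q|$, so (T2) gives
\begin{equation}\label{eq:content}
0\le d_p(\pi(p))\le t\,\bigl(f_p(\pi(p))+1-|Q|\bigr).
\end{equation}
If $P\subseteq Q$, then $f_p(\pi(p))+1\le|P|<|Q|$, contradicting \eqref{eq:content}.
Thus $P\not\subseteq Q$.
Since $P$ is connected, the set $Z$ of agents in $P\setminus Q$ with a neighbor in $Q$ is nonempty.

Let $p\in P\cap Q$ be a content filler with $z_p$ neighbors in $Z$.
All of her neighbors in $\pi(p)$ lie in $Q\cup Z$, so $f_p(\pi(p))+1\le|Q|+z_p$.
Because $Q$ is a clique, the other $|Z|-z_p$ members of $Z$ have distance exactly two from $p$.
Hence, \eqref{eq:content} implies $|Z|-z_p\le tz_p$, that is, $z_p\ge|Z|/(t+1)$.
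By Lemma~\ref{lem:outsider}, the numbers $z_p$ sum to at most $|Z|$.
So there are at most $t+1$ of them.
\end{proof}

\begin{lemma}\label{lem:outvoted}
Let $n_+$ be the number of content agents and $n_-$ the number of discontent fillers.
Then $n_-\ge5n_+$.
\end{lemma}
\begin{proof}
It suffices to prove this within each piece $P$ that is not a club.
By Lemma~\ref{lem:few}, every club contains at most $t+4$ members of $P$ that are not discontent fillers, namely at most $t+1$ content fillers and at most three core agents.

We count the edges in $P$ between content agents and discontent fillers.
By (T2), a content agent has at least $K-1$ neighbors in $P$.
She lies in at most five clubs, so at least $K-1-5(t+4)\ge10(t+4)$ of these neighbors are discontent fillers.
A discontent filler lies in two clubs, so she has at most $2(t+4)$ content neighbors in $P$.
Comparing the two counts proves the claim.
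\end{proof}

\begin{lemma}\label{lem:key}
Inequality~\eqref{eq:key} holds for every team partition $\mu$.
\end{lemma}
\begin{proof}
Put $e_p=\phi_w(\mu,\pi_i)$ for a core agent $p=(w,i)$, and $e_p=0$ for a filler $p$.
Then $\sum_pe_p=\sum_i\phi(\mu,\pi_i)$.
We compare $\phi_p(\widehat\mu,\pi)$ with $e_p$.

\emph{Case 1:} $p$ is settled, with piece $Q$.
Then $f_p(\pi(p))+1=|Q|$, so the strict part of (T2) excludes $\pi(p)\succ_pQ$.
Thus $Q\succsim_p\pi(p)$.
If $p$ is a filler, then $\widehat\mu(p)$ and $Q$ are cliques of equal size.
If $p=(w,i)$, then they are cliques of sizes $\rho(\mu(w))K$ and $\rho(\pi_i(w))K$.
In both situations, (T1) gives $\phi_p(\widehat\mu,\pi)\ge e_p$.

\emph{Case 2:} $p$ is discontent.
The clique $\widehat\mu(p)$ has at least her benchmark size, so $\phi_p(\widehat\mu,\pi)=1$.
This is at least $e_p$, and it equals $e_p+1$ if $p$ is a filler.

\emph{Case 3:} $p$ is content.
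Then $\phi_p(\widehat\mu,\pi)\ge-1\ge e_p-2$.

Summing over all agents gives $\phi(\widehat\mu,\pi)\ge\sum_i\phi(\mu,\pi_i)+n_--2n_+$.
By Lemma~\ref{lem:outvoted}, we have $n_--2n_+\ge(n_-+n_+)/2\ge U(\pi)/2$.
\end{proof}

By Proposition~\ref{prop:teams}, there is a team partition $\mu$ with $\unp(\mu)=\unp(\Gamma)$.
For every partition $\pi$, inequality~\eqref{eq:key} gives $\phi(\pi,\widehat\mu)\le\sum_i\phi(\pi_i,\mu)\le L\unp(\Gamma)$.
This is the upper bound in Theorem~\ref{thm:sim}.

\subsection{Popularity Projects to the Ranked Game}

Fix a partition $\pi$ of the agents of $G$, and let $g=\unp(\pi)$.

\begin{lemma}\label{lem:unsettled}
We have $U(\pi)\le2g$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:key} with $\mu=\pi_{i'}$ for every $i'\in\ZZ_L$ and add up:
\[
Lg\ \ge\ \sum_{i'}\phi(\widehat{\pi_{i'}},\pi)\ \ge\ \sum_{i',i}\phi(\pi_{i'},\pi_i)+\frac{L\,U(\pi)}2.
\]
The double sum vanishes by antisymmetry.
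\end{proof}

\begin{lemma}\label{lem:sync}
If all fillers of a team $T$ are settled, then all rows of $T$ are pieces or none is.
\end{lemma}
\begin{proof}
Suppose that $R(T,i)$ is not a piece.
Choose $j\in\{1,2\}$ with $j\not\equiv i+1\pmod{k_T}$.
The filler $(T,i,j)$ is settled, so her column is a piece.
By the choice of $j$, this column also contains $(T,i+1,j)$.
Hence, $R(T,i+1)$ is not a piece.
Repeating the argument around $\ZZ_L$ shows that no row of $T$ is a piece.
\end{proof}

\begin{lemma}\label{lem:project}
We have $\unp(\pi_0)\le13g$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:unsettled}, at most $2g$ teams have an unsettled filler, and these teams contain at most $6g$ agents of $V$.
For every other $w\in V$, Lemma~\ref{lem:sync} shows that $\pi_i(w)$ does not depend on $i$.
Changing the coalition of one agent changes a margin by at most two.
Therefore, $\phi(\mu,\pi_i)\ge\phi(\mu,\pi_0)-12g$ for every layer $i$ and every team partition $\mu$.
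By \eqref{eq:key},
\[
g\ge\phi(\widehat\mu,\pi)\ge L\bigl(\phi(\mu,\pi_0)-12g\bigr),
\]
and so $\phi(\mu,\pi_0)\le13g$.
Proposition~\ref{prop:teams} completes the proof.
\end{proof}

Choosing $\pi$ with $g=\unp(H)$ gives the lower bound and finishes the proof of Theorem~\ref{thm:sim}.\qed

\subsection{Application to ASHGs and FHGs}

\begin{lemma}\label{lem:tolerant}
Let $G$ be a graph, let $\alpha>0$, and suppose that adjacent agents value each other at $\alpha$.
\begin{enumerate}
\item If all other valuations are at most $0$, and those at distance two are at most $\beta<0$, then the ASHG is $t$-tolerant on $G$ for $t=\lceil\alpha/|\beta|\rceil$.
\item If all other valuations are at most $\beta<\alpha$, then the FHG is $t$-tolerant on $G$ for $t=\lceil2\alpha/(\alpha-\beta)\rceil$.
\end{enumerate}
\end{lemma}
\begin{proof}
A clique of size $k$ has utility $\alpha(k-1)$ in the ASHG and $\alpha(k-1)/k$ in the FHG.
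Both increase strictly with $k$, which proves (T1).
For (T2), let $S\succsim_pQ$ for a clique $Q$ of size $k\ge t$, and write $f=f_p(S)$ and $d=d_p(S)$.

In the ASHG, we have $\alpha f-|\beta|d\ge u_p(S)\ge\alpha(k-1)$.
Hence $f+1-k\ge|\beta|d/\alpha\ge d/t$.

In the FHG, let $e=|S|-1-f\ge d$.
Then
\[
\frac{\alpha f+\beta e}{f+e+1}\ge u_p(S)\ge\frac{\alpha(k-1)}k,
\]
which rearranges to $\alpha(f+1-k)\ge e\bigl((\alpha-\beta)k-\alpha\bigr)$.
As $k\ge t$, the right-hand side is at least $\alpha e$.
Hence $f+1-k\ge e\ge d/t$.

In both calculations, $S\succ_pQ$ makes the resulting inequality strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For the first two classes, take $t$ from Lemma~\ref{lem:tolerant}, and for the third take $t=1$.
Given a ranked game $\Gamma$, construct the graph $G$ of Theorem~\ref{thm:sim}.
For the first two classes, let $H$ have the $(\alpha,\beta)$-valuations of $G$.
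For the third, assign $1$ to adjacent pairs, $-1$ to pairs at distance two, and $0$ to all other pairs; every agent then has at most $(15K)^2$ nonzero valuations.
In each case $K$ is a constant, and $H$ is $t$-tolerant on $G$ by Lemma~\ref{lem:tolerant}.

Let $\varepsilon_0$ be the gap constant of Theorem~\ref{thm:ranked}, and let $n\le96K^2|V|$ be the number of agents of $H$.
If $\unp(\Gamma)=0$, then $\unp(H)=0$.
If $\unp(\Gamma)\ge\varepsilon_0|V|$, then
\[
\unp(H)\ge\frac{\varepsilon_0|V|}{13}\ge\frac{\varepsilon_0}{1248K^2}\,n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ashg} and~\ref{thm:fhg}]
The hardness statements follow from Theorem~\ref{thm:gap} with $\alpha=\max A$ and $\beta=\min A$.
In all remaining cases, some partition gives every agent her maximum utility and is therefore popular.
If $\max A\le0$, this is the partition into singletons.
For ASHGs with $\min A\ge0$, and for FHGs in which $A$ consists of one positive number, it is the partition with a single coalition.
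\end{proof}

\end{document}
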